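\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fav}{Fav}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\FavC}{\Fav_{\mathcal C}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Rlen}{R^{\mathrm{len}}}
\newcommand{\Rnbd}{R^{\mathrm{nbd}}}

\begin{document}

\title{A Correction and a Short Proof of the Quantitative\\ Besicovitch Nonlinear Projection Theorem}
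\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A purely unrectifiable planar set of finite length is missed by almost every line, and by almost every translate of a curved arc. Tao quantified the first fact, and Davey and Taylor stated a corresponding bound for the Favard curve length. We give a short proof of the nonlinear bound, with the exponent $1/100$ improved to $1/8$. One hypothesis has to be corrected: we show by example that the bound is false as printed, with near unrectifiability measured by Tao's rectifiability constant. It is true if this constant is replaced either by the length that the original argument needs to control, or by a version defined with Euclidean neighborhoods. Both applications of the theorem follow from the corrected form. For orthogonal projections no correction is needed, and we obtain a short proof of Tao's theorem.
\end{abstract}

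\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

For a unit vector $\om\in\mathbb S^1$, put $\proj_\om(x)=x\cdot\om$, and write $|\cdot|$ for Lebesgue outer measure. The \textit{Favard length} of a compact set $E\subset\R^2$ is
\[
\Fav(E)=\int_{\mathbb S^1}|\proj_\om(E)|\,d\om .
\]
Besicovitch \cite{Bes39} related this quantity to rectifiability.

\begin{thm}[Besicovitch Projection Theorem]
If a compact set $E\subset\R^2$ has finite length and meets each Lipschitz curve in zero length, then $\Fav(E)=0$.
\end{thm}

Tao \cite[Theorem 1.13]{Tao09} made this effective by multiscale analysis. Davey and Taylor \cite[Theorem 1.6]{DT} stated the same estimate with lines replaced by translates of a curve. (All references to \cite{DT} are to the arXiv text.) In this paper we
\begin{enumerate}
\item show that their statement is false as printed (Theorem~\ref{counter}); and
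\item give a short proof of their conclusion, with a better exponent, after correcting the definition of the rectifiability constant (Theorem~\ref{main}).
\end{enumerate}
The two proofs are independent of each other and use no result from \cite{DT} or \cite{Tao09}.

\subsection{Projections and Favard length}

Call a curve $\mathcal C\subset\R^2$ \textit{admissible} if it is piecewise $C^1$, has finite length, and has a piecewise bilipschitz unit tangent vector. This is the class treated in \cite{DT}. Dropping $\mathcal C$ at random in place of Buffon's needle leads to the following quantity.

\begin{defn}[Favard curve length]
For compact $E\subset\R^2$, let
\[
\FavC(E)=\big|\{(\al,\be)\in\R^2:\ ((\al,\be)+\mathcal C)\cap E\neq\emptyset\}\big|.
\]
\end{defn}

Constants implied by $\lesssim$ depend only on $\mathcal C$.

\subsection{Hausdorff measure and rectifiability}

For $0\le r_-\le r_+$, the \textit{restricted content} $\HH_{r_-,r_+}(E)$ is the infimum of the sum of the diameters over all countable covers of $E$ by open balls with radii in $[r_-,r_+]$. As in \cite{DT}, we normalize length by $\HH(E)=\lim_{r_+\to0}\HH_{0,r_+}(E)$.

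\begin{defn}[Rectifiability constants]
Fix $\eps,r,M>0$. Given an orthonormal pair $\om_1,\om_2$, an $M$-Lipschitz function $F:\R\to\R$ and a bounded interval $J$ with $|J|\ge r$, put
\[
\Gamma(t)=t\om_1+F(t)\om_2,\qquad \Gamma_\eps=\{\Gamma(t)+y\om_2:\ t\in J,\ |y|\le\eps\}.
\]
With suprema taken over all such data, define
\begin{align*}
R_E(\eps,r,M)&=\sup\, |\proj_{\om_1}(E\cap\Gamma_\eps)|\,/\,|J|,\\
\Rlen_E(\eps,r,M)&=\sup\, \HH(E\cap\Gamma_\eps)\,/\,|J|,\\
\Rnbd_E(\eps,r,M)&=\sup\, |\{t\in J:\dist(\Gamma(t),E)\le\eps\}|\,/\,|J|,
\end{align*}
and let $R^*_E=\min\{\Rlen_E,\Rnbd_E\}$.
\end{defn}

The first of these is Tao's constant. The other two are at least as large.

\subsection{Theorem statement}

We consider compact sets $E\subset[0,1]^2$, numbers $L\in(0,\infty)$ and $N\ge3$, and scales $0<r_N^-\le r_N^+<\dots<r_1^-\le r_1^+\le1$ such that
\begin{align}
&\HH(E)\le L\quad\text{and}\quad \HH_{r_n^-,r_n^+}(E)\le L &&(1\le n\le N),\label{length}\\
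&r_{n+1}^+\le\tfrac12 r_n^- &&(1\le n\le N-1).\label{sep}
\end{align}
The assertion of \cite[Theorem 1.6]{DT} is that, for large $N$ and admissible $\mathcal C$, the further hypothesis
\begin{equation}\label{printed}
R_E\big(r_{n+2}^+,\,r_n^-,\,1/r_n^-\big)\le N^{-1/100}\qquad(1\le n\le N-2)
\end{equation}
implies $\FavC(E)\lesssim N^{-1/100}L$. We prove the following.

\begin{thm}[Quantitative Besicovitch Nonlinear Projection Theorem]\label{main}
Let $\mathcal C$ be admissible. Assume \eqref{length} and \eqref{sep}, and suppose that
\begin{equation}\label{unrect}
R^*_E\big(r_{n+2}^+,\,r_n^-,\,1/r_n^-\big)\le\kappa\qquad(1\le n\le N-2).
\end{equation}
Then
\[
\FavC(E)\lesssim\big(\kappa+N^{-1/8}\big)L .
\]
In particular, $\FavC(E)\lesssim N^{-1/100}L$ whenever \eqref{printed} holds with $\Rlen_E$ or $\Rnbd_E$ in place of $R_E$.
\end{thm}

The constant $R^*_E$ cannot be replaced by $R_E$.

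\begin{thm}[Failure of the printed statement]\label{counter}
Let $\mathcal C=\{(t,t^2/2):|t|\le2\}$, let $k\ge3$ be an integer, and put $N=k^{200}$. There is a finite union of segments $E\subset[0,1]^2$ that satisfies \eqref{length}, \eqref{sep} and \eqref{printed} with $L=3$ and $r_n^+=2r_n^-=4^{-n}$, and for which
\[
\FavC(E)\ge \tfrac1{19200}\,N^{-1/200}.
\]
\end{thm}

\begin{rem}
The step that fails is in the proof of \cite[Proposition 4.7]{DT}. There the \emph{length} of the part of $E$ near a Lipschitz graph is bounded in terms of $R_E$, which controls only a \emph{projection} of that part. The bound used there is, up to a constant factor, the definition of $\Rlen_E$. So Theorem~\ref{main} contains the statement obtained by making that step a hypothesis. We do not know whether \eqref{printed} implies some weaker decay. By Theorem~\ref{counter}, the rate could not be better than $N^{-1/200}$.
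\end{rem}

\subsection{Applications}

Both consequences drawn in \cite{DT} follow from Theorem~\ref{main}, by way of $\Rnbd_E$.

\begin{cor}[Qualitative theorem]
If $\mathcal C$ is admissible and $E\subset[0,1]^2$ is compact, of finite length and purely unrectifiable, then $\FavC(E)=0$.
\end{cor}

\begin{proof}
The compactness argument of \cite[Proposition 1.11]{Tao09} shows that $\Rnbd_E(\eps,r,M)\to0$ as $\eps\to0$. Indeed, otherwise there are $\eps_j\to0$ and $M$-Lipschitz graphs $\Gamma^j$ for which the uniformly bounded sets $X_j=\{t:\dist(\Gamma^j(t),E)\le\eps_j\}$ have measure bounded below. Along a subsequence, $\Gamma^j$ converges locally uniformly to a Lipschitz graph. This graph maps $\limsup X_j$, a set of positive measure, into $E$, which is impossible.

Put $L=\HH(E)+1$ and fix $N$. Given $r_n^+$, a finite cover of $E$ provides $r_n^->0$ satisfying \eqref{length}. Then take $r_{n+1}^+\le r_n^-/2$ so small that $\Rnbd_E(r_{n+1}^+,r_n^-,1/r_n^-)\le1/N$. Theorem~\ref{main} gives $\FavC(E)\lesssim N^{-1/8}L$, and $N$ is arbitrary.
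\end{proof}

Let $K_n$ be the $n$th generation of the four-corner Cantor set, a union of $4^n$ squares of side $4^{-n}$. Let $\log_*n$ be the number of logarithms needed to bring $n$ down to at most $1$.

\begin{cor}[Decay for $K_n$]
For admissible $\mathcal C$ and large $n$, $\FavC(K_n)\lesssim(\log_*n)^{-1/8}$.
\end{cor}

\begin{proof}
For large $n$, we have $\FavC(K_n)=\FavC(E)$ with $E=\partial K_n$. If $m\le n$, nine translates of $K_m$ cover the $4^{-m}$-neighborhood of $E$, so $\Rnbd_E(4^{-m},r,M)\le9R_{K_m}(2^{-m},r,M)$. By \cite[Proposition 1.20]{Tao09}, there is $c>0$ such that
\[
R_{K_m}(2^{-m},2^{-l},M)\lesssim\log^{-1/100}(m-l+1)\quad\text{if } m>l\ge0,\ \ 1\le M\le c\log^{1/100}(m-l+1).
\]
Take $r_j^\pm=4^{-m_j}$, where $m_1=N$ and $m_{j+1}=\lceil\exp\exp(Cm_j)\rceil$ with $C$ a large constant. We can arrange $m_N\le n$ with $N\gtrsim\log_*n$. Theorem~\ref{main} then applies with $L=4$ and $\kappa\lesssim4^{-N}$.
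\end{proof}

\subsection{Related results in the literature}

The qualitative theorem holds for general transversal families of projections \cite{HJJL}. For $K_n$, a power rate of decay is known \cite{CDT}. {\L}aba, McDonald and Taylor \cite{LMT} compare nonlinear with linear Favard length for unions of $\de^2$-squares inside a $\de$-square. Our example has structure at much finer scales than their comparison allows. Li and Taylor \cite{LT} prove a nonlinear quantitative two-projection theorem. For orthogonal projections of Ahlfors regular sets, D\k{a}browski \cite{Dab} finds big pieces of Lipschitz graphs under the sole assumption of large Favard length. Apart from \cite{Tao09} and \cite{DT}, we know of no argument in the multiscale setting considered here.

\subsection{Proof approach}

Pigeonholing over scales and discarding dense strips by the maximal inequality are ideas of Tao. We also use two classical devices. Lemma~\ref{light} charges a run of bad directions to a neighboring good one, as in Besicovitch's alternative; see \cite[Chapter 6]{Fal85} and \cite{CDOV}. Lemma~\ref{stop} covers a tube by two cones, as in \cite[Lemma 15.14]{Mat95} and \cite[Lemma 4.2]{DT}. Three changes make the proof short.
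\begin{itemize}
\item[-] We never count the points of $E$ on a curve. A tube of bounded density can carry much mass at only a few distances from its center, so one density bound replaces the analysis of both high and positive multiplicity. This is close in spirit to the conical energy estimates of \cite{MO,CT,Dab}.
\item[-] We index tube densities by eccentricity rather than by width. They are then monotone in the scale and stable in the parameter, so we need no neighborhoods of exceptional sets.
\item[-] We work in curved coordinates adapted to the projection, and straighten only once, in the last lemma. No geometry of curved sectors is needed.
\end{itemize}

In the counterexample, each small piece of $E$ is visible only from a sparse, finely distributed set of slopes. A line whose slope is outside this set misses nearly all the pieces in a box. A parabola changes slope as it crosses the box, so it sees some of them. The pieces come from the binary digit construction of Besicovitch sets; see \cite{Kei,Bis}. That curves can be blocked while lines pass was discovered by Mattila \cite{Mat86}, for sets of infinite length; see \cite{CMT} for related constructions. Here the length must stay bounded, and we achieve this by random thinning.

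\subsection{Organization of the paper}

Section~\ref{prep} introduces the projections and the tube densities. Section~\ref{decomp} selects the scales and splits $E$ into three parts. The main part is treated in Section~\ref{regular}, and Section~\ref{finish} completes the proof of Theorem~\ref{main}. Section~\ref{example} proves Theorem~\ref{counter}.

\section{Preparation}\label{prep}

Throughout Sections~\ref{prep}--\ref{finish}, we write $r_n=r_n^+$ and $\mu=\HH|_E$.

\subsection{Simplifying the curve}

The quantity $\FavC(E)$ is subadditive in $\mathcal C$, and is unchanged when $E$ and $\mathcal C$ are rotated together. Cutting $\mathcal C$ into finitely many arcs, we may therefore assume that $E$ lies in the disc $|x|\le2$ and that $\mathcal C=\{(t,\vp(t)):t\in I\}$, where $I$ is a compact interval and $\vp'$ is bilipschitz. Extend $\vp$ to $\R$ so that $\vp'$ stays bilipschitz, and put $A=[-2,2]-I$. Fix $\la\ge1$ such that $\vp'$ is $\la$-bilipschitz on $\R$ and $1+\vp'(t-\al)^2\le\la^2$ for $|t|\le4$ and $\al\in A$.

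\subsection{The projection map}

Let $\Phi_\al(x)=x_2-\vp(x_1-\al)$. If $(\al,\be)+\mathcal C$ contains $x\in E$, then $\al\in A$ and $\be=\Phi_\al(x)$. For $\al\in A$, the map $\Phi_\al$ is $\la$-Lipschitz on the strip $|x_1|\le4$. Hence
\begin{equation}\label{basic}
\FavC(E)\le\int_A|\Phi_\al(E)|\,d\al,\qquad |\Phi_\al(S)|\le\la\,\mu(S)\quad(S\subset E,\ \al\in A).
\end{equation}
In particular $\FavC(E)\lesssim L$, so we may assume that $N$ is large. We measure separation along and across the curves by
\[
h(x,y)=|x_1-y_1|,\qquad d_\al(x,y)=|\Phi_\al(x)-\Phi_\al(y)|.
\]

\begin{lem}[Transversality]\label{trans}
Let $x,y\in\R^2$ and $\al,\al'\in\R$.
\begin{enumerate}
\item[(i)] $d_{\al'}(x,y)\le d_\al(x,y)+\la\,h(x,y)\,|\al-\al'|$.
\item[(ii)] If $h(x,y)>0$, then there is $\al_y$ with $d_{\al_y}(x,y)=0$ and $|\al_y-\al|\le\la\,d_\al(x,y)/h(x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
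The derivative of $\al\mapsto\Phi_\al(x)-\Phi_\al(y)$ is $\vp'(x_1-\al)-\vp'(y_1-\al)$. It has constant sign, and its modulus lies between $h(x,y)/\la$ and $\la h(x,y)$.
\end{proof}

\subsection{Tube densities}

For $x\in E$, $\al\in\R$ and $1\le n\le N$, define
\[
D_n(x,\al)=\sup_{s>0}\frac1s\,\mu\{y:\ d_\al(x,y)\le s,\ h(x,y)\le s/r_n\}.
\]
The supremum may be taken over rational $s$, so $D_n$ is a Borel function.

\begin{lem}[Properties of $D_n$]\label{dens}\leavevmode
\begin{enumerate}
\item[(i)] $D_n\le D_{n+1}$.
\item[(ii)] $D_n(x,\al')\le(1+\la|\al-\al'|/r_n)\,D_n(x,\al)$.
\item[(iii)] $|\Phi_\al(\{x\in E:D_n(x,\al)>q\})|\lesssim L/q$ for all $q>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $r_{n+1}\le r_n$, and (ii) follows from Lemma~\ref{trans}(i). If $D_n(x,\al)>q$, then the Hardy--Littlewood maximal function of the image of $\mu$ under $\Phi_\al$ exceeds $q/2$ at $\Phi_\al(x)$. The weak type $(1,1)$ inequality for finite measures gives (iii).
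\end{proof}

\section{Decomposition of the Set}\label{decomp}

Let $q$ be the largest integer with $2q^8\le N$, and put
\[
k=q^5,\qquad Q=(1+80\la^4)\,q .
\]
Let $A_+$ be the closed $1$-neighborhood of $A$. Give $\mathcal E=E\times A_+$ the product $\nu$ of $\mu$ and Lebesgue measure, so that $\nu(\mathcal E)\lesssim L$.

\smallskip
\textbf{Step 1: A block of scales on which the density is stable.}
As $m$ runs over the $q^3$ multiples of $k$ in $[q^8,2q^8)$, the sets
\[
\Delta_1=\{(x,\al)\in\mathcal E:\ D_m(x,\al)\le Q<D_{m+k}(x,\al)\}
\]
are disjoint, by Lemma~\ref{dens}(i). Fix $m$ with $\nu(\Delta_1)\lesssim L/q^3$, and set
\[
\de=20\la^2r_m,\qquad w=4r_mr_{m+k}.
\]
Since $N$ is large, \eqref{sep} gives $4\la\de\le1$. The definition of $D_{m+k}$ shows that
\begin{equation}\label{tube}
\mu\{y:\ d_\al(x,y)\le v,\ h(x,y)\le4r_m\}\le v\,D_{m+k}(x,\al)\qquad\text{for all }v\ge w.
\end{equation}

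\textbf{Step 2: A range of distances that carries little mass.}
For $m\le n\le m+k-2$, put $\eps_n=r_{n+2}/(4\la)$ and
\[
b_n(x,\al)=\frac1w\,\mu\{y:\ d_\al(x,y)\le w,\ \eps_n/2\le h(x,y)\le4r_n\}.
\]
The intervals $[\eps_n/2,4r_n]$ have bounded overlap by \eqref{sep}, so \eqref{tube} gives $\sum_nb_n\lesssim D_{m+k}$. Thus each pair belongs to
\[
\Delta_2=\{(x,\al)\in\mathcal E:\ D_{m+k}(x,\al)\le Q,\ b_n(x,\al)>1/q\}
\]
for only $O(q^2)$ of the $k-1$ values of $n$. Fix $n$ with $\nu(\Delta_2)\lesssim Lq^2/k=L/q^3$. Write $\eps=\eps_n$, and note that $\de\eps=5\la r_mr_{n+2}\ge w$.

\smallskip
\textbf{Step 3: The three parts.}
Let $\Delta=\Delta_1\cup\Delta_2$. For $\al\in A$, put $I_\al=[\al-4\la\de,\al+4\la\de]\subset A_+$. Define the sets of \textit{high density}, \textit{unstable} and \textit{regular} points by
\begin{align*}
H_\al&=\{x\in E:\ D_m(x,\al)>q\},\\
U_\al&=\big\{x\in E:\ |\{\al'\in I_\al:(x,\al')\in\Delta\}|>\de/q^2\big\},\\
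G_\al&=E\setminus(H_\al\cup U_\al).
\end{align*}
Lemma~\ref{dens}(iii) controls the first set, and the Markov inequality and Fubini's theorem control the second:
\begin{equation}\label{easy}
|\Phi_\al(H_\al)|\lesssim \frac Lq,\qquad \int_A\mu(U_\al)\,d\al\le\frac{q^2}{\de}\cdot8\la\de\cdot\nu(\Delta)\lesssim\frac Lq .
\end{equation}

\section{The Regular Points}\label{regular}

Fix $\al\in A$. We show that cones at regular points carry little mass, and deduce that most regular points in a ball lie near one Lipschitz graph.

\subsection{Estimating the measure of a cone}

\begin{lem}[Cones are light]\label{light}
If $x\in G_\al$ and $\eps\le s\le2r_n$, then the set
\[
X(x,s)=\{y:\ s/2\le h(x,y)\le2s,\ d_\al(x,y)\le2\de s\}
\]
satisfies $\mu(X(x,s))\lesssim\de s/q$.
\end{lem}

\begin{proof}
Call $\al'\in I_\al$ \textit{good} if $(x,\al')\notin\Delta$. Since $x\notin H_\al$, Lemma~\ref{dens}(ii) gives $D_m(x,\al')\le Q$ throughout $I_\al$. Hence every good $\al'$ satisfies
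\begin{equation}\label{good}
D_{m+k}(x,\al')\le Q\qquad\text{and}\qquad b_n(x,\al')\le1/q .
\end{equation}
By Lemma~\ref{trans}, each $y\in X(x,s)$ has a parameter $\al_y\in I_\al$ such that
\begin{equation}\label{near}
d_{\al'}(x,y)\le2\la s\,|\al'-\al_y|\qquad\text{for all }\al'.
\end{equation}
As $w\le\de s$, we can cut $I_\al$ into equal cells of a length $\ell$ with $w/(4\la s)\le\ell\le w/(2\la s)$.

Suppose that a cell contains a good $\al'$. Every $y$ with $\al_y$ in this cell has $d_{\al'}(x,y)\le w$, so it is counted in $b_n(x,\al')$. These points have measure at most $w/q\lesssim s\ell/q$. All such cells together contribute $O(\de s/q)$.

The other cells have total length at most $\de/q^2<|I_\al|$, because $x\notin U_\al$. Group them into maximal runs of consecutive cells. Each run $V$ is adjacent to a cell containing a good $\al'$. If $\al_y\in V$, then \eqref{near} gives $d_{\al'}(x,y)\le4\la s|V|$, and $4\la s|V|\ge w$. By \eqref{tube} and \eqref{good}, these points have measure at most $4\la Qs|V|$. All runs together contribute $O(qs\cdot\de/q^2)$.
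\end{proof}

\subsection{The Lipschitz-like points}

Let $B$ be an open ball that meets $E$ and has radius $r\in[r_n^-,r_n]$.

\begin{lem}[Removal of steep strips]\label{stop}
There is a set $S\subset G_\al\cap B$ with $\mu((G_\al\cap B)\setminus S)\lesssim r/q$ such that
\begin{equation}\label{cone}
h(x,y)\le2\,d_\al(x,y)/\de+2\eps\qquad\text{for all }x,y\in S.
\end{equation}
\end{lem}

\begin{proof}
For a dyadic interval $J$ with concentric triple $3J$, let $\osc(J)$ be the supremum of $h(x,y)$ over $x,y\in G_\al\cap B\cap\Phi_\al^{-1}(3J)$, or $0$ if there are no such points. Call $J$ \textit{steep} if $\osc(J)>|J|/\de\ge\eps$. Let $S$ be the set of points of $G_\al\cap B$ whose projection lies in no steep interval.

Given $x,y\in S$, take the shortest dyadic $J\ni\Phi_\al(x)$ with $|J|\ge\max\{d_\al(x,y),\de\eps\}$. It is not steep, and $\Phi_\al(y)\in3J$. So $h(x,y)\le|J|/\de$, which proves \eqref{cone}.

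A steep interval has $|J|<2r\de$, and $3J$ meets $\Phi_\al(B)$. The maximal steep intervals are disjoint, so their total length is $O(r)$. Let $J$ be one of them, and put $s=|J|/\de\in[\eps,2r_n]$. The parent of $J$ is not steep, so $s<\osc(J)\le2s$. Choose $x,x'\in G_\al\cap B\cap\Phi_\al^{-1}(3J)$ with $h(x,x')>s$. Any $y\in G_\al\cap B\cap\Phi_\al^{-1}(J)$ is at $h$-distance at least $s/2$ from one of these two points, and so lies in $X(x,s)\cup X(x',s)$. By Lemma~\ref{light}, such $y$ have measure $O(|J|/q)$. Summing over $J$ finishes the proof.
\end{proof}

The next lemma is the only place where \eqref{unrect} is used.

\begin{lem}[$S$ has small projection]\label{graph}
We have $|\Phi_\al(S)|\lesssim\kappa r$.
\end{lem}

\begin{proof}
Assume that $S\ne\emptyset$. Let $c$ be the center of $B$, and put
\[
\sigma=\vp'(c_1-\al),\qquad \om_1=\frac{(-\sigma,1)}{\sqrt{1+\sigma^2}},\qquad \om_2=\frac{(1,\sigma)}{\sqrt{1+\sigma^2}} .
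\]
Let $x,y\in S$, $z=x-y$ and $h=h(x,y)$. The mean value theorem gives
\[
d_\al(x,y)\le|z_2-\sigma z_1|+\la rh\le\la|z\cdot\om_1|+\la rh .
\]
Insert this in \eqref{cone} and use $2\la r/\de\le1/2$ to get $h\le4\la|z\cdot\om_1|/\de+4\eps$. Since $z\cdot\om_2=\sqrt{1+\sigma^2}\,z_1+\sigma\,z\cdot\om_1$, it follows that, with $M=5\la^2/\de=1/(4r_m)$,
\begin{equation}\label{straight}
|z\cdot\om_2|\le M|z\cdot\om_1|+r_{n+2}\qquad\text{and}\qquad d_\al(x,y)\lesssim|z\cdot\om_1|+r_{n+2}.
\end{equation}
Note that $2M+1\le1/r_m\le1/r_n^-$. Let $J$ be the interval of length $3r$ centered at $c\cdot\om_1$.

Suppose first that \eqref{unrect} holds at $n$ for $\Rlen_E$. The function
\[
F(t)=\inf_{y\in S}\big(y\cdot\om_2+M|t-y\cdot\om_1|\big)
\]
is $M$-Lipschitz, and \eqref{straight} shows that $|x\cdot\om_2-F(x\cdot\om_1)|\le r_{n+2}$ for $x\in S$. Thus $\mu(S)\le\kappa|J|$, and we conclude by \eqref{basic}.

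Suppose instead that it holds for $\Rnbd_E$. Choose $x^1,\dots,x^p\in S$ so that the numbers $t_i=x^i\cdot\om_1$ form a maximal $2r_{n+2}$-separated subset of $\proj_{\om_1}(S)$. The second bound in \eqref{straight} gives $|\Phi_\al(S)|\lesssim p\,r_{n+2}$. Let $F$ equal $x^i\cdot\om_2$ on $[t_i,t_i+r_{n+2}]\subset J$, be affine between these intervals, and be constant beyond them. By the first bound in \eqref{straight}, $F$ is $(2M+1)$-Lipschitz. Over each of the $p$ intervals, its graph is within $r_{n+2}$ of $E$. Hence $p\,r_{n+2}\le\kappa|J|$.
\end{proof}

\section{Completion of the Proof}\label{finish}

By \eqref{length}, we can cover $E$ by balls $B$ as above whose radii $r(B)$ sum to at most $L$. Lemmas~\ref{stop} and~\ref{graph}, together with \eqref{basic}, give
\[
|\Phi_\al(G_\al)|\lesssim\sum_B(1/q+\kappa)\,r(B)\le(1/q+\kappa)L\qquad(\al\in A).
\]
Therefore
\[
|\Phi_\al(E)|\lesssim|\Phi_\al(H_\al)|+\mu(U_\al)+(1/q+\kappa)L.
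\]
Integrating over $A$ and using \eqref{easy}, we obtain $\FavC(E)\lesssim(1/q+\kappa)L$. Since $q\gtrsim N^{1/8}$, Theorem~\ref{main} follows. \qed

\begin{rem}[Orthogonal projections]
The same argument applies to $\Phi_\al(x)=x_2-\al x_1$ with $A=[-1,1]$, $\la=2$ and $\sigma=\al$. In Lemma~\ref{graph}, $\Phi_\al$ is then a bounded multiple of $\proj_{\om_1}$. The first function $F$ in that proof therefore bounds $|\Phi_\al(S)|$ in terms of $R_E$ itself. After repeating this with the coordinates exchanged, we get $\Fav(E)\lesssim(\kappa+N^{-1/8})L$ under \eqref{unrect} with $R_E$ in place of $R_E^*$. This contains \cite[Theorem 1.13]{Tao09}.
\end{rem}

\section{The Counterexample}\label{example}

The notation in this section is independent of Sections~\ref{prep}--\ref{finish}. Let $p_s(x)=x_2-sx_1$ be the projection along lines of slope $s$.

\subsection{The building block}

\begin{lem}[Segments visible only from prescribed slopes]\label{block}
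Let $\Sigma\subset[0,1]$ be a finite union of intervals with $|\Sigma|>0$, and let $0<\eta\le1$, $T\ge2$ and $\tau>0$. There is a finite union $Z$ of closed segments of slope $2$, whose horizontal lengths sum to $1$, such that
\begin{enumerate}
\item[(a)] $|p_s(Z)|\le\tau$ for every $s$ in the set $W=\{s\in[-T,T]:\dist(s,\Sigma)\ge\eta\}$;
\item[(b)] $\int_\Sigma|p_s(Z)|\,ds\ge|\Sigma|/2$.
\end{enumerate}
\end{lem}

We make no claim about the diameter of $Z$.

\begin{proof}
Fix a negative power $\theta$ of $2$ with $\theta\le\eta|\Sigma|/(32T)$. Then fix $\gamma>0$ and an integer $u\ge1$ with $2(\gamma+2T2^{-u})\le\theta\tau$. Form a sequence $s_1,s_2,\dots$ in $W$ as follows. List a finite $\gamma$-dense subset of $W$ in increasing order, repeating each element $u$ times, and then continue forever with the value $2\in W$. The total variation of this sequence is at most $4T$. For $t\in[0,1)$ with binary digits $e_i(t)$, define
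\[
f(t)=\sum_{i\ge1}s_i\,e_i(t)\,2^{-i}.
\]
Choose $m$ so that $s_i=2$ for $i>m$ and $\theta2^m$ is an integer. Up to endpoints, the graph of $f$ is a union $Y$ of closed segments $Y_1,\dots,Y_{2^m}$, each of slope $2$ and horizontal length $2^{-m}$.

\textit{Slopes in $W$.} Given $s\in W$, choose $j\ge0$ with $|s_i-s|\le\gamma$ for $j<i\le j+u$. In the series
\[
p_s(t,f(t))=\sum_i(s_i-s)\,e_i(t)\,2^{-i},
\]
the sum of the first $j$ terms takes at most $2^j$ values, and the remainder has modulus at most $2^{-j}(\gamma+2T2^{-u})$. Hence $|p_s(Y)|\le\theta\tau$.

\textit{Slopes in $\Sigma$.} Let $P$ be the set of pairs $t<t'$ for which the chord from $(t,f(t))$ to $(t',f(t'))$ has slope in $\Sigma$. Suppose that $(t,t')\in P$ and that the digits of $t$ and $t'$ first differ in place $j$. Since $s_j\in W$,
\[
\eta\,(t'-t)\le|f(t')-f(t)-s_j(t'-t)|\le a_j:=\sum_{i>j}|s_i-s_j|\,2^{-i}.
\]
Moreover, $t$ and $t'$ lie on opposite sides of one of the $2^{j-1}$ odd multiples of $2^{-j}$ in $(0,1)$. The integral of $1/(t'-t)$ over the pairs that straddle a given point and satisfy $t'-t\le a_j/\eta$ is at most $a_j/\eta$. Therefore
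\[
\iint_P\frac{dt\,dt'}{t'-t}\le\frac1{2\eta}\sum_j2^ja_j
=\frac1{2\eta}\sum_{l\ge1}2^{-l}\sum_j|s_{j+l}-s_j|\le\frac{4T}{2\eta}\sum_{l\ge1}l\,2^{-l}=\frac{4T}\eta .
\]
If the line $p_s=\be$ meets two of the segments above $t$ and $t'$, then $(2-s)\,dt=d\be+t\,ds$, and likewise for $t'$. Thus $ds\,d\be=(2-s)^2\,dt\,dt'/|t'-t|$, and
\[
\int_\Sigma\sum_{i<i'}|p_s(Y_i)\cap p_s(Y_{i'})|\,ds\le\frac{16T}\eta .
\]

\textit{Thinning.} Let $Y'$ be the union of $\theta2^m$ of the segments, chosen uniformly at random. A given segment is chosen with probability $\theta$, and a given pair with probability at most $\theta^2$. Also $\sum_i|p_s(Y_i)|=2-s\ge1$ for $s\in\Sigma$. By inclusion--exclusion,
\[
\mathbb E\int_\Sigma|p_s(Y')|\,ds\ge\theta|\Sigma|-\frac{16T\theta^2}\eta\ge\frac{\theta|\Sigma|}2 .
\]
Fix an outcome that attains this bound, and let $Z=\theta^{-1}Y'$.
\end{proof}

\subsection{Construction of the set}

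Let $k$, $N$ and $r_n^\pm$ be as in Theorem~\ref{counter}, so that \eqref{sep} holds, and put $\rho=r_N^-$. Choose $0<d\le\rho/(480k^2)$ such that $i_0=1/(480kd)$ is an integer. Cut $[0,1]$ into closed intervals of length $\eta=d/k$, and distribute them cyclically among sets $\Sigma_0,\dots,\Sigma_{k-1}$. Then:
\begin{itemize}
\item[-] $|\Sigma_j|=1/k$, and $\Sigma_j$ meets any interval of length $d$ in measure at most $d/k$;
\item[-] each real number is at distance less than $\eta$ from at most three of the sets $\Sigma_j$.
\end{itemize}
Let $Z_j$ be given by Lemma~\ref{block} for $\Sigma_j$, with this $\eta$, $T=1/d$ and $\tau=\rho/k^2$. Read the indices of $\Sigma_j$ and $Z_j$ modulo $k$.

For $1\le i\le i_0$, put $y_i=240\,ikd$ and $Q_i=[d,2d]\times[y_i,y_i+9d]$. Let $\ell$ be a large integer, chosen last, and put $t=kd/\ell$. Let $E_i$ be the union of $\ell$ translates $z+tZ_i$, where the points $z$ are independent and uniformly distributed in $Q_i$. Set $E=\bigcup_iE_i$. For large $\ell$, every outcome satisfies
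\begin{equation}\label{box}
E_i\subset[0,3d]\times[y_i-d,\,y_i+10d],\qquad E\subset[0,3d]\times[0,1].
\end{equation}
The horizontal lengths of the segments of $E$ sum to $i_0\ell t=1/480$, so $\HH(E)\le1$. For $r=r_n^+$, the balls of radius $r$ centered at $(0,jr)$, $0\le j\le1/r$, cover $E$. Hence \eqref{length} holds with $L=3$.

\subsection{Estimating the orthogonal projections}

We claim that, for every outcome, every $\om\in\mathbb S^1$ and every interval $J$ with $|J|\ge\rho$,
\begin{equation}\label{sparse}
|J\cap\proj_\om(E)|\le|J|/k^2 .
\end{equation}
Since $k^{-2}=N^{-1/100}$, this implies \eqref{printed}.

Write $\om=(a,b)$. If $|b|\le d$, then $|\proj_\om(E)|\le4d\le\rho/k^2$ by \eqref{box}. Otherwise $\proj_\om=b\,p_s$ with $|s|\le T$ and $|b|\le1$, so it suffices to prove \eqref{sparse} with $p_s$ in place of $\proj_\om$.

By Lemma~\ref{block}(a), the sets $E_i$ with $\dist(s,\Sigma_i)\ge\eta$ contribute at most $i_0\ell t\tau\le|J|/(480k^2)$ in total. The other indices lie in at most three residue classes modulo $k$, and they occur only if $|s|\le2$. In that case \eqref{box} places $p_s(E_i)$ in an interval of length $17d$. Within one class, these intervals form a progression with step $240k^2d\le|J|/2$, so at most $2|J|/(240k^2d)$ of them meet $J$. The three classes contribute at most $102|J|/(240k^2)$. This proves \eqref{sparse}.

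\subsection{Estimating the Favard curve length}

For $|s|\le1$, let $\mathcal C_{s,\be}=(-s,\be-s^2/2)+\mathcal C$. This parametrization of translates preserves area. Over $0\le x_1\le3d$, the curve $\mathcal C_{s,\be}$ is the graph of
\[
g(x_1)=\be+sx_1+x_1^2/2.
\]
Fix $i$, $s\in[-1,1]$ and $\be\in[y_i+4d,y_i+5d]$. Then $g$ maps $[d,2d]$ into $[y_i+d,y_i+8d]$. Below, $o(1)$ refers to $\ell\to\infty$ and is uniform in $i$, $s$ and $\be$.

For $u\in[d,2d]$ and large $\ell$, the copy $(u,v)+tZ_i$ meets $\mathcal C_{s,\be}$ exactly when
\[
v=g(u)-t\big(p_{s+u}(x)-tx_1^2/2\big)\qquad\text{for some }x\in Z_i .
\]
All such $v$ lie in $[y_i,y_i+9d]$ when $\ell$ is large. Since $Z_i$ is a finite union of segments, they form a set of measure $t\,(|p_{s+u}(Z_i)|+o(1))$. A single random copy therefore meets the curve with probability at least $(\psi_i(s)-o(1))/\ell$, where
\[
\psi_i(s)=\frac k{9d}\int_d^{2d}1_{\Sigma_i}(s+u)\,|p_{s+u}(Z_i)|\,du .
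\]
Because $|p_\sigma(Z_i)|\le2$ for $\sigma\in[0,1]$, we have $\psi_i\le2/9$. By independence, $E_i$ meets $\mathcal C_{s,\be}$ with probability at least
\[
1-e^{-\psi_i(s)}-o(1)\ge\psi_i(s)/2-o(1).
\]
On the other hand, Fubini's theorem and Lemma~\ref{block}(b) give
\[
\int_{-1}^1\psi_i(s)\,ds=\frac k9\int_{\Sigma_i}|p_\sigma(Z_i)|\,d\sigma\ge\frac1{18}.
\]
The ranges of $\be$ for different $i$ are disjoint and have length $d$. For large $\ell$, it follows that
\[
\mathbb E\,\FavC(E)\ge i_0d\Big(\frac1{36}-o(1)\Big)\ge\frac1{19200\,k}.
\]
Some outcome attains this bound. As $1/k=N^{-1/200}$, Theorem~\ref{counter} follows. \qed

\end{document}
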